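\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\allowdisplaybreaks

\begin{document}
\title{Generalized Degrees of Freedom of Noncoherent Interference Channels with and without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized degrees of freedom (gDoF) of block-fading interference channels with coherence time $T$, when no terminal knows the fading. Earlier work gave achievable regions without matching outer bounds. For the symmetric two-user channel with feedback and $\mathsf{INR}=\mathsf{SNR}^{\alpha}$, we determine the sum gDoF for every $T\geq2$ and every $\alpha$ outside the interval $(1-1/T,1)$. Inside this interval our bounds differ by less than $1/T^{2}$. We determine the whole gDoF region when $\alpha\geq1$, and for every $\alpha$ when $T=2$. Independent isotropic inputs, which suffice in the coherent channel, are in general suboptimal. Under weak interference, our scheme uses feedback to learn the plane spanned by the two transmitted signals, and then sends one description of this plane to both receivers. For the $K$-user channel without feedback, we prove that treating interference as noise achieves the whole gDoF region under the same condition on the link strengths as in the coherent case.
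\end{abstract}

\section{Introduction}

Marzetta and Hochwald \cite{MH} analyzed multiple-antenna channels whose gains stay constant for $T$ symbols and are unknown at both ends. Zheng and Tse \cite{ZT} found the prelog of the capacity of these channels. For a single link it is $1-1/T$, since one dimension in each block is lost to the unknown gain. For $T=1$ the capacity grows only double logarithmically with the signal-to-noise ratio (SNR), both for a point-to-point channel \cite{LM} and for a network \cite{Lap}. For $T>1$, the degrees of freedom region of a two-user multiple access channel was found in \cite{NYG}.

In an interference channel (IC) the links have different strengths, and the natural first-order measure is the generalized degrees of freedom (gDoF). Etkin, Tse and Wang \cite{ETW} found the gDoF of the coherent two-user IC. Geng \emph{et al.} \cite{Geng} gave a condition under which treating interference as noise (TIN) is gDoF-optimal for $K$ users. Suh and Tse \cite{ST} solved the two-user problem with feedback: if the crosslinks have SNR exponent $\alpha$, the sum gDoF is the V-shaped curve $\max(2-\alpha,\alpha)$. All of these results assume that the receivers know the channel.

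Sebastian and Diggavi \cite{SDmimo} studied the gDoF of noncoherent multiple-antenna channels with unequal link strengths. Their $2\times2$ outer bound writes the input as a lower triangular matrix times a unitary one (the LQ decomposition), and bounds each entropy by the expected logarithm of a function of the triangular entries. The optimization over input distributions then becomes a piecewise linear problem in a few exponents.

The work closest to ours is the study of the noncoherent IC by the same authors \cite{SDic}. They derived achievable gDoF regions for the symmetric two-user channel, with and without feedback, and showed that rate-splitting, TIN and time division can each beat standard training. To our knowledge, no matching outer bounds have been obtained, so the noncoherent counterparts of the results in \cite{Geng,ST} have remained open.

\subsection{Contributions and Outline}

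We apply the method of \cite{SDmimo} to the matrix formed by the signals of two different transmitters. Its triangular factor records two powers and an angle, and the angle governs a tradeoff that the coherent IC does not have. If the signals are nearly parallel, a receiver has in effect one gain to learn instead of two, but less of each signal is new to the other transmitter. Theorem \ref{thm:outer} quantifies this tradeoff. It holds even when feedback arrives within a fading block, and it gives the exact gDoF region for $\alpha\geq1$.

Theorem \ref{thm:sum} solves the resulting optimization and gives the noncoherent V-curve. Its achievability for weak interference needs a new scheme. Theorem \ref{thm:tin} gives the gDoF region of the $K$-user IC without feedback under the condition of \cite{Geng}.

Our results have limits. For $T\geq3$ and $1-1/T<\alpha<1$ we determine the sum gDoF with feedback only to within $1/T^{2}$. For $T\geq3$ and $0<\alpha<1$ we do not determine the asymmetric part of the feedback region. Without feedback, our results are confined to the regimes of Theorem \ref{thm:tin} and Corollary \ref{cor:T2}.

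Besides \cite{SDmimo}, we use the duality technique of \cite{LM} and the side information arguments of \cite{ETW,Geng,ST}. The idea of a later transmission that resolves interference at two receivers at once comes from \cite{ST,MAT}.

\noindent\textbf{Outline:} Section \ref{sec:model} fixes the notation and the model, and Section \ref{sec:main} states the results. Section \ref{sec:analysis} proves the outer bounds, and Section \ref{sec:conc} concludes. The inner bounds with feedback are in the Appendixes.

\section{Notation and system model}\label{sec:model}

\subsection{Notational Conventions}

We write $P$ for the SNR, $\tau=T-1\geq1$ and $x^{+}=\max(x,0)$. Vectors are rows, and $\dagger$ denotes the conjugate transpose. The function $\log$, entropies and rates are all taken to base $P$. A bounded number of bits is therefore $o(1)$ as $P\rightarrow\infty$.

Constants depend only on $T$, the number of users and the link exponents. We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$, using the semidefinite order for matrices, and $f\asymp g$ if also $g\lesssim f$.

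A random quantity $\zeta$ that depends on $P$ is \emph{tame} if $\E\ln(1+\|\zeta\|)$ is bounded in $P$. Sums and products of tame quantities are tame. If $\zeta$ is conditionally complex Gaussian, with any mean and with a standard deviation whose reciprocal is tame, then $1/\zeta$ is tame.

\subsection{System Model}

In each block, transmitter $j$ sends $X_j\in\mathbb{C}^{T}$ and receiver $i$ observes
\begin{equation}
Y_i=\sum_{j=1}^{K}P^{\alpha_{ij}/2}g_{ij}X_j+Z_i ,\qquad \alpha_{ij}\geq0 .
\end{equation}
The gains $g_{ij}$ and the entries of $Z_i$ are i.i.d. $\CN(0,1)$, independent across blocks and unknown to all terminals. Transmitter $i$ has an independent message $W_i$ for receiver $i$. The average of $\E\|X_i\|^{2}$ over the blocks is at most $T$; constant factors in the power do not affect the gDoF. The gDoF region is the set of limits $(d_1,\ldots,d_K)$, as $P\rightarrow\infty$, of achievable rates per symbol.

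The \emph{symmetric IC} has $K=2$, $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha$. For this channel we set
\[
\gamma=\max(1,\alpha),\qquad\delta=|1-\alpha| ,
\]
and $d_\Sigma$ denotes the largest value of $d_1+d_2$. With \emph{feedback}, each symbol sent by transmitter $i$ is a function of $W_i$ and of all earlier symbols at receiver $i$. Our schemes use feedback only at the ends of blocks, so the results also hold for block feedback.

\section{Main results}\label{sec:main}

We first give an outer bound for the symmetric IC with feedback. We then evaluate the sum gDoF, and finally consider channels without feedback.

\subsection{The gDoF Region with Feedback}

For $(p_1,p_2)\in[0,\gamma]^{2}$ and $\{i,j\}=\{1,2\}$, let $q_i=(p_i-\delta)^{+}$, $\theta=\gamma-\max(p_1,p_2)$, and
\begin{align}
B_i&=\tau p_i-\min(p_i,q_j),\label{eq:B}\\
A_i&=B_i+\tau\theta+\begin{cases}\tau(p_j-q_i)^{+},&\alpha<1,\\ \tau(q_j-p_i)^{+},&\alpha\geq1.\end{cases}\label{eq:A}
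\end{align}
Here $p_i$ and $q_i$ are the SNR exponents at which the part of $X_i$ orthogonal to $X_j$ arrives over its stronger and its weaker link. The exponent $\theta$ measures how nearly parallel the signals are.

\begin{thm}\label{thm:outer}
For every gDoF pair of the symmetric IC with feedback, there is a distribution of $(p_1,p_2)$ on $[0,\gamma]^{2}$ such that
\begin{equation}\label{eq:outer}
Td_i\leq\E B_i,\qquad T(d_1+d_2)\leq\E A_i,\qquad i=1,2 .
\end{equation}
For $\alpha\geq1$, every nonnegative pair that satisfies \eqref{eq:outer} for some distribution is achievable.
\end{thm}
\begin{IEEEproof}[Proof idea]
We bound each output entropy by the exponents of the triangular factor of the inputs; see Sections \ref{sec:lq} and \ref{sec:fb}. Achievability is proved in Appendix \ref{app:strong}.
\end{IEEEproof}

The functions $A_i,B_i$ are affine on the cells cut out of the square by the lines $p_i=\delta$, $p_1=p_2$ and $|p_1-p_2|=\delta$. It therefore suffices to use distributions on the vertices of these cells, and \eqref{eq:outer} is a finite linear program.

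\subsection{The Sum gDoF with Feedback}

\begin{thm}\label{thm:sum}
The sum gDoF of the symmetric IC with feedback is given in Table \ref{tab:sum}. The two bounds in the second row coincide for $T=2$. For every $T$, they determine $d_\Sigma$ to within $1/T^{2}$.
\end{thm}

\begin{table}[h]
\centering
\caption{Sum gDoF with feedback, with $\tau=T-1$ and $\delta=|1-\alpha|$}\label{tab:sum}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|}
\hline
Regime & $Td_\Sigma$\\ \hline\hline
$0\leq\alpha\leq1-1/T$ & $2\tau(\tau\delta+\tau-1)/(2\tau-1)$\\ \hline
$1-1/T<\alpha<1$ & between $\tau+(\tau-2)^{+}\delta/2$ and $\tau+\tau(\tau-1)\delta/(2\tau-1)$\\ \hline
$1\leq\alpha\leq1+1/\tau$ & $2\tau/(2-\delta)$\\ \hline
$1+1/\tau\leq\alpha\leq2$ & $2\tau(\tau\delta+\tau-1)/(2\tau-1)$\\ \hline
$\alpha\geq2$ & $\tau\alpha$\\ \hline
\end{tabular}
\end{table}

\begin{IEEEproof}[Proof idea]
Section \ref{sec:lp} solves the optimization in Theorem \ref{thm:outer}. This gives all the outer bounds, and also achievability for $\alpha\geq1$. The inner bounds for the first two rows are in Appendixes \ref{app:weak} and \ref{app:window}. For $\tau\geq2$, the entries of the second row differ by $\delta(3\tau-2)/(4\tau-2)<1/T$.
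\end{IEEEproof}

As $T\rightarrow\infty$, the table tends to the curve of \cite{ST}. For finite $T$ it calls for different signaling. The distribution in Theorem \ref{thm:outer} is the limiting distribution of the exponents of the code. Inputs that are independent, isotropic and of full power in every block, such as the Gaussian inputs used for rate-splitting in \cite{SDic}, have $p_1=p_2=\gamma$. They are thus limited to
\[
T(d_1+d_2)\leq\begin{cases}\tau(2-\alpha)-\alpha,&\alpha<1,\\ \tau\alpha-1,&\alpha\geq1.\end{cases}
\]
The optimum exceeds this by $\alpha(\tau-1)/(2\tau-1)$ in the first row of the table, and by $1$ in the last row. For example, at $T=5$ and $\alpha=3/4$ we have $d_\Sigma=32/35\approx0.914$. Independent isotropic inputs give at most $0.85$, and time division gives $0.8$.

\subsection{Channels without Feedback}

\begin{thm}\label{thm:tin}
Consider the $K$-user IC without feedback, and suppose that
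\begin{equation}\label{eq:tincond}
\alpha_{ii}\geq\max_{j\neq i}\alpha_{ji}+\max_{k\neq i}\alpha_{ik}\quad\text{for all }i .
\end{equation}
The gDoF region is $(1-1/T)\mathcal{P}$, where $\mathcal{P}$ is the set of tuples with $0\leq d_i\leq\alpha_{ii}$ and
\[
\sum_{l=1}^{m}d_{i_l}\leq\sum_{l=1}^{m}\left(\alpha_{i_li_l}-\alpha_{i_{l-1}i_l}\right)
\]
for every cycle of $m\geq2$ distinct users $i_1,\ldots,i_m$, with $i_0=i_m$. It is achieved by TIN with power control.
\end{thm}
\begin{IEEEproof}
The outer bound is proved in Section \ref{sec:tin}. For achievability, let $d\in\mathcal{P}$. It is shown in \cite{Geng} that there are $u_j\leq0$ such that, for all $i$,
\[
d_i\leq\alpha_{ii}+u_i-\nu_i,\qquad\nu_i=\max_{j\neq i}(\alpha_{ij}+u_j)^{+}.
\]
Take independent inputs $X_j\sim\CN(0,P^{u_j}I)$. Lemma \ref{lem:gauss} below gives $h(Y_i)=T(\alpha_{ii}+u_i)+o(1)$ and $h(Y_i|X_i)=\alpha_{ii}+u_i+\tau\nu_i+o(1)$. Hence $I(X_i;Y_i)\geq\tau d_i-o(1)$ per block.
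\end{IEEEproof}

For the symmetric IC, condition \eqref{eq:tincond} reads $\alpha\leq1/2$.

\begin{cor}\label{cor:T2}
For $T=2$ and $\alpha\leq1$, the gDoF region of the symmetric IC, with or without feedback, is given by $0\leq d_i\leq1/2$ and $d_1+d_2\leq\max(1/2,1-\alpha)$.
\end{cor}
\begin{IEEEproof}
The outer bound follows from $B_i\leq1$ and Theorem \ref{thm:sum}. Theorem \ref{thm:tin} achieves it for $\alpha\leq1/2$, and time division achieves it for $\alpha\geq1/2$.
\end{IEEEproof}

\section{Analysis}\label{sec:analysis}

We begin with two entropy estimates and a known inner bound. We then define the exponents of an input, prove the outer bound with feedback, solve its optimization problem, and prove the outer bound without feedback.

\subsection{Mathematical Preliminaries}

\begin{lem}\label{lem:dual}
Let $Y\in\mathbb{C}^{k}$ and $\Omega$ be random, let $J$ be a discrete random variable, and let $\Sigma=\Sigma(\Omega,J)$ be positive definite. If $Y\Sigma^{-1}Y^{\dagger}$ is tame, then
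\[
h(Y|\Omega)\leq\E\log\det\Sigma+H(J)+o(1).
\]
The same holds for $\Sigma=\kappa(J)X^{\dagger}X+\nu(J)I$, where the $t$-th entry of $X$ is a function of $\Omega$ and the first $t-1$ entries of $Y$.
\end{lem}
\begin{IEEEproof}
Fix the values of $\Omega$ and $J$. For $c>0$, the function
\[
f_c(y)=(\pi c)^{-k}(\det\Sigma)^{-1}\exp(-y\Sigma^{-1}y^{\dagger}/c)
\]
is a probability density. In the second case, it is the output density of the channel $y_t=\sqrt{c\kappa}\,gx_t+\sqrt{c\nu}\,z_t$ driven by the same causal input rule, with $g$ and the $z_t$ i.i.d. $\CN(0,1)$. This follows by multiplying the conditional densities of the $y_t$ given $g$ and integrating over $g$.

Let $f$ be the mixture of these densities over the marginal law of $J$ and over $c=2^{l}$, $l\geq1$, with weights $2^{-l}$. Then $h(Y|\Omega)\leq-\E\log f(Y|\Omega)$. Retain only the term with the actual value of $J$ and with $l=\lceil\log_2(2+Y\Sigma^{-1}Y^{\dagger})\rceil$. Since $\E l$ is bounded, the claim follows.
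\end{IEEEproof}

\begin{lem}\label{lem:gauss}
Let $Y=\sum_k g_k(M_k+\sigma_kN_k)+Z$, where the $M_k\in\mathbb{C}^{T}$ are functions of $\Omega$ and the $\sigma_k$ are deterministic. Let $g_k\sim\CN(0,1)$ and $N_k,Z\sim\CN(0,I)$ be independent of each other and of $\Omega$. Then
\[
h(Y|\Omega)=\E\log\det\Lambda+o(1),\qquad\Lambda=\sum_kM_k^{\dagger}M_k+\Big(1+\sum_k\sigma_k^{2}\Big)I .
\]
\end{lem}
\begin{IEEEproof}
Given $\Omega$, the covariance of $Y$ is $\Lambda$. So the divergence of its law from $\CN(0,\Lambda)$ equals $\log\det(\pi e\Lambda)-h(Y|\Omega=\omega)$. Also, $Y$ is a linear function of $\xi=((g_k)_k,(g_kN_k)_k,Z)$, and this function maps a standard Gaussian vector to $\CN(0,\Lambda)$. The vector $\xi$ has identity covariance and finite entropy, so its divergence from the standard Gaussian is a fixed number of bits. The data processing inequality completes the proof.
\end{IEEEproof}

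We also use the following observation. If $(X_1,X_2)$ is jointly Gaussian and i.i.d. across time, then $Y_i$ is Gaussian given the gains. Conditioning on the gains shows that $h(Y_i)\geq Tt-o(1)$, where $t$ is the largest SNR exponent at which an input arrives.

\begin{lem}[Suh and Tse \cite{ST}]\label{lem:ST}
For a memoryless IC with feedback and any distribution $p(u)\prod_{i=1}^{2}p(u_i|u)p(x_i|u_i,u)$, a rate pair is achievable if, for $\{i,j\}=\{1,2\}$,
\begin{align*}
R_i&\leq I(U,U_j,X_i;Y_i),\\
R_i&\leq I(U_i;Y_j|U,X_j)+I(X_i;Y_i|U_1,U_2,U),\\
R_1+R_2&\leq I(X_i;Y_i|U_1,U_2,U)+I(U,U_i,X_j;Y_j).
\end{align*}
\end{lem}
We apply this lemma with a fading block as one channel use. Including a time-sharing variable in $U$ allows each right side to be averaged over several distributions.

\subsection{Exponents of the Input}\label{sec:lq}

Consider one block of the symmetric IC. Write the $2\times T$ matrix with rows $X_1,X_2$ as $LQ$, where $L$ is $2\times2$ lower triangular and $Q$ has orthonormal rows. Let
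\[
s^{2}=|\det L|^{2}/(\|X_1\|^{2}\|X_2\|^{2})
\]
be the squared sine of the angle between the signals, except that we set $s=1$ if $\min_i\|X_i\|^{2}<P^{-\gamma}$. Define
\begin{gather*}
e_i=\log(1+P^{\gamma}\|X_i\|^{2}),\qquad\vartheta=\min\{-\log s^{2},\max(e_1,e_2)\},\\
p_i=(e_i-\vartheta)^{+},\qquad q_i=(p_i-\delta)^{+},\qquad t_i=\max(e_i,e_j-\delta),\qquad r_i=\min(p_i,q_j).
\end{gather*}
These definitions give
\begin{gather}
1+P^{\gamma}s^{2}\|X_i\|^{2}\asymp P^{p_i},\qquad1+P^{\gamma-\delta}s^{2}\|X_i\|^{2}\asymp P^{q_i},\label{eq:pq}\\
t_i\leq\vartheta+\max(p_i,q_j),\qquad\vartheta+\max(p_1,p_2)=\max(e_1,e_2).\label{eq:t}
\end{gather}
The matrix associated with the receiver at which user $i$ has the stronger link is
\[
K_i=I+P^{\gamma}X_i^{\dagger}X_i+P^{\gamma-\delta}X_j^{\dagger}X_j .
\]
This is receiver $i$ if $\alpha<1$, and receiver $j$ if $\alpha\geq1$. Even with feedback, the output $Y$ of this receiver satisfies $YK_i^{-1}Y^{\dagger}\leq|g|^{2}+|g'|^{2}+\|Z\|^{2}$, where $g,g',Z$ are its gains and noise. In particular, $YK_i^{-1}Y^{\dagger}$ is tame.

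\begin{lem}\label{lem:K}
The ordered eigenvalues of $K_i$ are $\asymp P^{t_i},P^{r_i},1,\ldots,1$. Moreover,
\[
K_1\lesssim\Gamma_1:=P^{t_1+\gamma-e_2}X_2^{\dagger}X_2+P^{p_1}I,\qquad
K_2\lesssim\Gamma_2:=P^{t_2+\gamma-e_2}X_2^{\dagger}X_2+P^{q_1}I .
\]
The largest eigenvalue of $\Gamma_i$ is $\lesssim P^{t_i}$. The other $\tau$ eigenvalues are $P^{p_1}$ for $\Gamma_1$ and $P^{q_1}$ for $\Gamma_2$.
\end{lem}
\begin{IEEEproof}
Let $a=P^{\gamma}\|X_i\|^{2}$ and $b=P^{\gamma-\delta}\|X_j\|^{2}$. The largest eigenvalue of $K_i$ is $\asymp1+a+b\asymp P^{t_i}$. If both squared norms are at least $P^{-\gamma}$, then $\det K_i=1+a+b+abs^{2}$. The second eigenvalue is then $\asymp1+\min(a,b)s^{2}\asymp P^{r_i}$ by \eqref{eq:pq}. Otherwise both this eigenvalue and $P^{r_i}$ are $\asymp1$.

The $X_2$ term of $K_i$ is bounded by the first term of $\Gamma_i$, since $t_1\geq e_2-\delta$ and $t_2\geq e_2$. For the $X_1$ term, suppose first that $\|X_2\|^{2}\geq P^{-\gamma}$. Then $P^{\gamma-e_2}X_2^{\dagger}X_2$ is comparable to the projector onto $X_2$, so the first term of $\Gamma_i$ absorbs the component of $X_1$ along $X_2$. By \eqref{eq:pq}, the second term absorbs the orthogonal component. If $\|X_2\|^{2}<P^{-\gamma}$, then $s=1$ and the second term absorbs all of $X_1$. The eigenvalues of $\Gamma_i$ follow from $P^{\gamma-e_2}\|X_2\|^{2}\leq1$, $p_1\leq t_1$ and $q_1\leq t_2$.
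\end{IEEEproof}

Let $J$ record $e_1,e_2,\vartheta$, rounded down to multiples of $1/\ln P$. It consists of three nonnegative integers whose means, averaged over the blocks, are $O(\ln P)$. A nonnegative integer variable with mean $\mu$ has entropy at most $\log(e(1+\mu))$. Hence the average of $H(J)$ over the blocks is $o(1)$. Rounding changes the matrices in Lemma \ref{lem:K} only by constant factors, so we may treat all the exponents as functions of $J$.

\subsection{Outer Bound with Feedback}\label{sec:fb}

Let $\mathbf{Y}_i$ denote the outputs over $n$ blocks. Up to the terms from Fano's inequality, which vanish after division by $n$,
\begin{align}
nTR_1&\leq I(W_1;\mathbf{Y}_1,\mathbf{Y}_2|W_2)\nonumber\\
&=h(\mathbf{Y}_2|W_2)+h(\mathbf{Y}_1|\mathbf{Y}_2,W_2)-h(\mathbf{Y}_1,\mathbf{Y}_2|W_1,W_2).\label{eq:f1}
\end{align}
Adding $nTR_2\leq h(\mathbf{Y}_2)-h(\mathbf{Y}_2|W_2)$ gives
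\begin{equation}\label{eq:f2}
nT(R_1+R_2)\leq h(\mathbf{Y}_2)+h(\mathbf{Y}_1|\mathbf{Y}_2,W_2)-h(\mathbf{Y}_1,\mathbf{Y}_2|W_1,W_2).
\end{equation}
We expand each entropy over the blocks. Let $\Omega$ consist of $W_2$ and the earlier blocks of $\mathbf{Y}_2$. Given $\Omega$, the current $X_2$ is a causal function of the current $Y_2$. In the per-block bounds below we omit terms that average to $o(1)$.

Given the messages and the earlier blocks, the density of $(Y_1,Y_2)$ is the product of two Gaussian densities with covariances $K_1$ and $K_2$, evaluated at the inputs that these outputs induce. This is the calculation in the proof of Lemma \ref{lem:dual}. Dropping the nonnegative quadratic forms, each block contributes at least
\begin{equation}\label{eq:cond}
\E[t_1+r_1+t_2+r_2]
\end{equation}
to $h(\mathbf{Y}_1,\mathbf{Y}_2|W_1,W_2)$. We also use the identity
\begin{equation}\label{eq:id}
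Y_1=P^{(1-\alpha)/2}\frac{g_{11}}{g_{21}}\left(Y_2-P^{1/2}g_{22}X_2-Z_2\right)+P^{\alpha/2}g_{12}X_2+Z_1 .
\end{equation}

\emph{Case $\alpha\geq1$.} Here $Y_2$ is associated with $K_1$. Lemma \ref{lem:dual}, with $\Sigma=P^{t_1}I$ and with $\Sigma=\Gamma_1$, gives
\[
h(Y_2)\leq T\,\E t_1,\qquad h(Y_2|\Omega)\leq\E[t_1+\tau p_1].
\]
Next let $\Sigma=I+P^{-\delta}Y_2^{\dagger}Y_2+P^{\alpha}X_2^{\dagger}X_2$. By \eqref{eq:id}, $Y_1\Sigma^{-1}Y_1^{\dagger}$ is tame. Also, $\Sigma$ is at most a tame multiple of $K_2$. Hence $h(Y_1|Y_2,X_2)\leq\E[t_2+r_2]$.

With \eqref{eq:cond}, the block contributes at most $\E[\tau p_1-r_1]=\E B_1$ to \eqref{eq:f1}. It contributes at most $\E[B_1+\tau(t_1-p_1)]$ to \eqref{eq:f2}, and $t_1-p_1\leq\vartheta+(q_2-p_1)^{+}$ by \eqref{eq:t}.

\emph{Case $\alpha<1$.} Here $Y_2$ is associated with $K_2$. Lemma \ref{lem:dual}, with $\Sigma=P^{t_2}I$ and with $\Sigma=\Gamma_2$, gives
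\[
h(Y_2)\leq T\,\E t_2,\qquad h(Y_2|\Omega)\leq\E[t_2+\tau q_1].
\]
Let $\Gamma_3=P^{\delta}(I+Y_2^{\dagger}Y_2+PX_2^{\dagger}X_2)$ and $\Sigma=(\Gamma_1^{-1}+\Gamma_3^{-1})^{-1}$. The form $Y_1\Gamma_1^{-1}Y_1^{\dagger}$ is tame by Lemma \ref{lem:K}, and $Y_1\Gamma_3^{-1}Y_1^{\dagger}$ is tame by \eqref{eq:id}. So $Y_1\Sigma^{-1}Y_1^{\dagger}$ is tame.

Each ordered eigenvalue of $\Sigma$ is at most the corresponding eigenvalues of both $\Gamma_1$ and $\Gamma_3$, and $\Gamma_3$ is at most a tame multiple of $P^{\delta}K_2$. Up to tame factors, the exponents of the eigenvalues of $\Sigma$ are therefore at most
\[
t_1,\qquad\min(p_1,\delta+r_2)=p_1-q_1+r_2,\qquad\min(p_1,\delta)=p_1-q_1 ,
\]
the last occurring $\tau-1$ times. The middle equality follows from $r_2=\min(p_2,q_1)$ by treating $p_1\geq\delta$ and $p_1<\delta$ separately. Hence
\[
h(Y_1|Y_2,X_2)\leq\E[t_1+r_2+\tau(p_1-q_1)].
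\]
With \eqref{eq:cond}, the block again contributes at most $\E B_1$ to \eqref{eq:f1}. It contributes at most $\E[B_1+\tau(t_2-q_1)]$ to \eqref{eq:f2}, and $t_2-q_1\leq\vartheta+(p_2-q_1)^{+}$ by \eqref{eq:t}.

\emph{Passage to the limit.} We have obtained \eqref{eq:outer} for $i=1$, with $\vartheta$ in place of $\theta$. The exponents are symmetric in the two users, so $i=2$ follows with the same distribution. Since $(e_i-\gamma)^{+}\leq\log(1+\|X_i\|^{2})$, the power constraint shows that the average of $\E(e_i-\gamma)^{+}$ is $o(1)$. The functions $A_i,B_i$ are Lipschitz. By \eqref{eq:t}, we may thus truncate $p_1,p_2$ at $\gamma$ and replace $\vartheta$ by $\theta$ at a cost of $o(1)$. Take the distribution of $(p_1,p_2)$ in a uniformly chosen block, and pass to a weakly convergent subsequence as $P\rightarrow\infty$. This proves the outer bound in Theorem \ref{thm:outer}.

\subsection{Solution of the Sum gDoF Optimization}\label{sec:lp}

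Let $B=B_1+B_2$ and $A=(A_1+A_2)/2$. For any $\nu\geq1$, Theorem \ref{thm:outer} gives
\begin{equation}\label{eq:G}
(\nu+1)Td_\Sigma\leq\max G,\qquad G=(\nu-1)B+2A .
\end{equation}
By symmetry we may take $p=p_1\geq p_2=p'$. Write $q=(p-\delta)^{+}$ and $q'=(p'-\delta)^{+}$. Then $B=\tau(p+p')-q'-\min(p',q)$ and $G=\nu B+F$, where
\[
F=\begin{cases}\tau\left(2-p-q'+(p'-q)^{+}\right),&\alpha<1,\\ \tau\left(2\alpha-2p+(q-p')^{+}\right),&\alpha\geq1.\end{cases}
\]
In both cases, the value at $(p,p')=(\delta,\delta)$ is $G_0=2\tau(\nu\delta+1)$. On the set $p\leq\delta$ we have $q=q'=0$, so $G$ is nondecreasing in $p'$ and along $p'=p$. Hence $G\leq G_0$ there, and it remains to consider $p\geq\delta$.

\emph{Case $\alpha<1$, $\tau\geq2$.} Take $\nu=\tau/(\tau-1)$. For fixed $p$, the slope of $G$ in $p'$ is
\[
\nu\left(\tau-\mathbf{1}_{p'>\delta}-\mathbf{1}_{p'<q}\right)+\tau\left(\mathbf{1}_{p'>q}-\mathbf{1}_{p'>\delta}\right).
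\]
It equals $-\nu$ for $\delta<p'<q$ and is positive elsewhere. So the maximum is at $p'=p$, or at $p'=\delta<q$. In the first case $G=G_0$ for every $p$. In the second, $G=\nu(\tau p+(\tau-1)\delta)+\tau(2-p)\leq\tau(\nu+1+\delta)$. Therefore
\[
Td_\Sigma\leq\max\left\{\frac{2\tau(\tau\delta+\tau-1)}{2\tau-1},\ \tau+\frac{\tau(\tau-1)\delta}{2\tau-1}\right\}.
\]
The first term is at least the second exactly when $\delta\geq1/T$. This gives the outer bounds in the first two rows of Table \ref{tab:sum}.

\emph{Case $\alpha<1$, $\tau=1$.} Here $B=(p_1-q_2)^{+}+(p_2-q_1)^{+}$. If one term vanishes, then $B\leq1$. Otherwise $B=(p_1-q_1)+(p_2-q_2)\leq2\delta$. So $Td_\Sigma\leq\max(1,2\delta)$, which is the same bound.

\emph{Case $\alpha\geq1$.} Let $\nu\geq1$ satisfy $\nu(\tau-1)\leq\tau$ and $\nu(1-\delta)\leq1$. The slope of $G$ in $p'$ is then nonpositive for $p'<q$ and nonnegative for $p'>q$. So the maximum is at $p'=0$ or at $p'=p$. For $p'=0$,
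\[
G=\tau((\nu-1)p+2\alpha-\delta)\leq\tau(\nu\alpha+1)\leq G_0 .
\]
For $p'=p$, the slope in $p$ is $2(\nu(\tau-1)-\tau)\leq0$, so again $G\leq G_0$. Thus
\begin{equation}\label{eq:strong}
Td_\Sigma\leq2\tau(\nu\delta+1)/(\nu+1).
\end{equation}
Choose $\nu=1$ if $\delta\geq1$. Otherwise choose $\nu=\min\{\tau/(\tau-1),1/(1-\delta)\}$, where $\tau/(\tau-1)=\infty$ if $\tau=1$. This gives the last three rows of the table.

We now show that \eqref{eq:strong} is attained. After symmetrizing a distribution over the two users, Theorem \ref{thm:outer} achieves $T(d_1+d_2)=\min(\E B,\E A)$. At $(\delta,\delta)$ we have $B=2\tau\delta$ and $A=\tau\alpha$, which settles $\delta\geq1$. For $\delta<1$, this point has $B<A$. Pair it with $(\alpha,\alpha)$ if $\nu=\tau/(\tau-1)$, and with $(\alpha,0)$ otherwise. The second point has $G=G_0$ and $B\geq A$. A mixture of the two points therefore has $\E B=\E A=G_0/(\nu+1)$.

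\subsection{Outer Bound without Feedback}\label{sec:tin}

The bounds $Td_i\leq\tau\alpha_{ii}$ are the point-to-point result of \cite{ZT}. Fix a cycle, and let $i^{-}$ and $i^{+}$ be the predecessor and the successor of user $i$. Define
\[
S_i=P^{\alpha_{i^{-}i}/2}g_{i^{-}i}X_i+Z_{i^{-}},\qquad\tilde Y_i=P^{\alpha_{ii}/2}g_{ii}X_i+S_{i^{+}} .
\]
The output $Y_i$ is $\tilde Y_i$ plus independent interference. Given $\mathbf{X}_i$, the sequences $\mathbf{S}_i$ and $\tilde{\mathbf{Y}}_i$ are independent. Up to the Fano terms,
\begin{align}
nTR_i&\leq I(\mathbf{X}_i;\tilde{\mathbf{Y}}_i,\mathbf{S}_i)\nonumber\\
&=h(\mathbf{S}_i)-h(\mathbf{S}_{i^{+}})+h(\tilde{\mathbf{Y}}_i|\mathbf{S}_i)-h(\mathbf{S}_i|\mathbf{X}_i)-I(\mathbf{g}_{ii};\tilde{\mathbf{Y}}_i|\mathbf{X}_i).\label{eq:cyc}
\end{align}
Here we used $h(\tilde{\mathbf{Y}}_i|\mathbf{X}_i,\mathbf{g}_{ii})=h(\mathbf{S}_{i^{+}})$. In each block let
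\[
a_i=\log(1+P^{\alpha_{ii}}\|X_i\|^{2}),\qquad b_i=\log(1+P^{\alpha_{i^{-}i}}\|X_i\|^{2}),
\]
and put $\Delta_i=\alpha_{ii}-\alpha_{i^{-}i}$. As before, the rounded exponents have average entropy $o(1)$. We bound the last three terms of \eqref{eq:cyc} block by block, omitting $o(1)$ terms.

First, $h(S_i|X_i)=\E b_i$.

Second, the gains are independent across blocks, so the last term of \eqref{eq:cyc} is at least the sum of $I(g_{ii};\tilde Y_i|X_i)$ over the blocks. Condition further on the rounded value of $b_{i^{+}}$, at a cost of its entropy. The component of $\tilde Y_i$ along $X_i$ is $P^{\alpha_{ii}/2}\|X_i\|g_{ii}$ plus independent noise of variance $\lesssim P^{b_{i^{+}}}$. Gaussian noise is the worst case for a Gaussian input, so
\[
I(g_{ii};\tilde Y_i|X_i)\geq\E(a_i-b_{i^{+}})^{+}.
\]

Third, we have $\tilde Y_i=P^{\Delta_i/2}(g_{ii}/g_{i^{-}i})(S_i-Z_{i^{-}})+S_{i^{+}}$. Consider the two matrices
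\[
P^{\max(a_i,b_{i^{+}})}I\qquad\text{and}\qquad P^{\Delta_i}S_i^{\dagger}S_i+P^{\max(\Delta_i,b_{i^{+}})}I .
\]
The quadratic form of $\tilde Y_i$ in the inverse of either one is tame. Apply Lemma \ref{lem:dual} with $\Sigma^{-1}$ equal to the sum of their inverses. This gives
\[
h(\tilde Y_i|S_i)\leq\E[\max(a_i,b_{i^{+}})+\tau\max(\Delta_i,b_{i^{+}})].
\]
By \eqref{eq:tincond}, $\alpha_{ii^{+}}\leq\Delta_i$. The power constraint then shows that $\E(b_{i^{+}}-\Delta_i)^{+}$ averages to $o(1)$.

The last three terms of \eqref{eq:cyc} thus contribute at most $\tau\Delta_i+\E[b_{i^{+}}-b_i]$ per block. In the sum over the cycle, both the entropies $h(\mathbf{S}_i)$ and the exponents $b_i$ cancel. We obtain $T\sum_id_i\leq\tau\sum_i\Delta_i$, which completes the proof of Theorem \ref{thm:tin}.

\section{Conclusions}\label{sec:conc}

We obtained outer bounds for noncoherent interference channels by reducing the transmitted signals to the exponents of their powers and of the angle between them. With feedback, these bounds give the sum gDoF of the symmetric channel outside an interval of length $1/T$ in $\alpha$, and the whole region for strong interference. Without feedback, they show that the known condition for the optimality of TIN carries over, with the region scaled by $1-1/T$. Closing the gap in the second row of Table \ref{tab:sum} remains open. So do the asymmetric rate pairs with feedback under weak interference, and the channel without feedback beyond the regimes treated here.

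\appendices

\section{Inner bound for $\alpha\geq1$}\label{app:strong}

Throughout the Appendixes, $U,N_1,N_2$ are independent $\CN(0,I)$ vectors unless stated otherwise. Rates are per block, and $o(1)$ terms are omitted.

Lemma \ref{lem:ST} with $U_i=X_i$ achieves the pairs satisfying
\[
R_i\leq I(X_i;Y_j|U,X_j),\qquad R_1+R_2\leq I(X_1,X_2;Y_j),\qquad\{i,j\}=\{1,2\}.
\]
Distributions with finite support suffice in \eqref{eq:outer}, so we need only evaluate these terms for each $(p_1,p_2)$. Let
\[
\tilde X_i=U+P^{-\theta/2}N_i,\qquad X_i=P^{(p_i+\theta-\alpha)/2}\tilde X_i .
\]
At receiver 2, the signals $\tilde X_1$ and $\tilde X_2$ arrive with exponents $\theta+p_1$ and $\theta+p_2-\delta$. The larger is $t=\theta+\max(p_1,q_2)$, so $h(Y_2)\geq Tt$. Lemma \ref{lem:gauss} gives
\[
h(Y_2|U,X_2)=\E\log\det\left(P^{\theta+p_1}U^{\dagger}U+P^{\theta+p_2-\delta}\tilde X_2^{\dagger}\tilde X_2+(1+P^{p_1})I\right)\geq t+\tau p_1 .
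\]
The Gram determinant of $\tilde X_1,\tilde X_2$ is $P^{-\theta}$ times a tame factor. Hence
\[
h(Y_2|X_1,X_2)\leq\max(t,\ \theta+p_1+p_2-\delta)\leq t+\min(p_1,q_2).
\]
It follows that $I(X_1;Y_2|U,X_2)\geq B_1$ and $I(X_1,X_2;Y_2)\geq\tau t-\min(p_1,q_2)=A_1$. Receiver 1 gives $B_2$ and $A_2$ in the same way.

\section{Inner bound for $\alpha\leq1-1/T$}\label{app:weak}

For $T=2$ or $\alpha=0$, the value in Table \ref{tab:sum} is $2\tau\delta$, which Theorem \ref{thm:tin} achieves. Assume now that $T\geq3$ and $0<\alpha<1$. The scheme uses two kinds of blocks.

\subsection{Cooperative Blocks}

Let $X_i=U+P^{-\alpha/2}N_i$. Then $h(Y_i)\geq T$, and Lemma \ref{lem:gauss} gives $h(Y_i|U)=1+\tau\delta$. It also gives $h(Y_i|U,X_i)=1$, because $P^{\alpha/2}(U-X_i)$ is tame. Hence
\begin{equation}\label{eq:coop}
I(U;Y_i)\geq\tau\alpha,\qquad I(X_i;Y_i|U)=\tau\delta .
\end{equation}
By superposition coding, a message known to both transmitters can be sent to both receivers at rate $\tau\alpha$. At the same time, each user sends a private message at rate $\tau\delta$.

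\subsection{Independent Blocks}

Let $X_1,X_2$ be independent $\CN(0,I)$ vectors.

\begin{lem}\label{lem:plane}
There is a discrete function $V$ of $(X_2,Y_2)$ such that
\begin{gather*}
H(V)\leq(\tau-1)\alpha+o(1),\qquad H(V|X_1,Y_1)=o(1),\\
I(X_i;Y_i,V)\geq\tau-\alpha-o(1),\qquad i=1,2 .
\end{gather*}
\end{lem}
\begin{IEEEproof}
For a matrix $M$ with $T$ columns, let $M^{\circ}$ be its first two columns and $M'$ the rest. For a $2\times T$ matrix let $\Phi(M)=(M^{\circ})^{-1}M'$, which depends only on the row space of $M$. Let $X$ have rows $X_1,X_2$. Put $\Psi=\Phi(X)$, and let $\psi\in\mathbb{C}^{T-2}$ be its second row. Both are tame.

Transmitter $i$ knows $X_i$ and $Y_i$. These span the same plane as the rows
\[
X_i\quad\text{and}\quad g_{ij}X_j+P^{-\alpha/2}Z_i
\]
of a matrix $M_i$. Given $X$ and $Z_i$, the determinant of $M_i^{\circ}$ is Gaussian with variance $|\det X^{\circ}|^{2}$, so $(M_i^{\circ})^{-1}$ is tame. Since $X'=X^{\circ}\Psi$, the rows of $M_i'-M_i^{\circ}\Psi$ are $0$ and $P^{-\alpha/2}(Z_i'-Z_i^{\circ}\Psi)$. Hence the second row $\psi_i$ of $\Phi(M_i)$ is a function of $(X_i,Y_i)$ for which $P^{\alpha/2}(\psi_i-\psi)$ is tame.

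Let $V$ be $\psi_2$ with its real and imaginary parts rounded to multiples of $P^{-\alpha/2}$. Adding a dither uniform on the rounding cell turns $H(V|\cdot)$ into the differential entropy $H(V|\cdot)-(T-2)\alpha$. Apply Lemma \ref{lem:dual} to the dithered $V$ with $\Sigma=I$, and to the dithered $V-\psi_1$ with $\Sigma=P^{-\alpha}I$. This proves the two entropy bounds.

For the mutual information, write $X_i=(x_1,x_2,x')$ and $y=P^{-1/2}Y_i=(y_1,y_2,y')$. The following quantities are tame:
\[
P^{\delta/2}(y-g_{ii}X_i),\qquad P^{1/2}(y'-y^{\circ}\Psi),\qquad c=x_1/y_1 .
\]
The first implies that $P^{\delta/2}(x_2-cy_2)$ is tame. Moreover,
\[
x'=(x_1,x_2)\Psi=c\,y^{\circ}\Psi+(x_2-cy_2)\psi .
\]
Since $\alpha+\delta=1$, it follows that $P^{1/2}\left(x'-cy'-(x_2-cy_2)V\right)$ is tame. Lemma \ref{lem:dual} now gives
\[
h(X_i|Y_i,V)\leq h(x_1)+h(x_2|x_1,Y_i)+h(x'|x_1,x_2,Y_i,V)\leq-\delta-(T-2)+o(1).
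\]
Finally, $h(X_i)=o(1)$ and $\delta+T-2=\tau-\alpha$.
\end{IEEEproof}

\subsection{The Scheme}

In the first phase, each transmitter sends $n$ independent blocks from a random Gaussian codebook, at a rate just below $I(X_i;Y_i,V)$. Using feedback, transmitter 2 computes the sequence $V^{n}$.

In the second phase, transmitter 1 is silent. Transmitter 2 sends over its crosslink a Slepian--Wolf index \cite{SW} of $V^{n}$, at a rate just above $H(V|X_1,Y_1)$. Transmitter 1 decodes the index from its feedback and recovers $V^{n}$. The crosslink carries $\tau\alpha>0$ per block, so this phase takes $n\cdot o(1)$ blocks.

In the third phase, both transmitters know $V^{n}$. They compress it to $n(\tau-1)\alpha$ and send it to both receivers over $n(\tau-1)/\tau$ cooperative blocks, together with new private messages.

Each receiver then decodes its first-phase message from its own outputs and $V^{n}$. Over the random codebooks, the triples $(X_i,Y_i,V)$ are i.i.d. across the first-phase blocks, so the usual random coding argument applies. Each user obtains
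\[
\frac{(\tau-\alpha)+\tau\delta\,(\tau-1)/\tau}{1+(\tau-1)/\tau}=\frac{\tau(\tau\delta+\tau-1)}{2\tau-1}
\]
per block. Twice this value is the first row of Table \ref{tab:sum}.

\section{Inner bound for $1-1/T<\alpha<1$}\label{app:window}

Time division achieves $\tau$, which suffices for $\tau\leq2$. Let $\tau\geq3$, and note that $\alpha>\delta$. We use Lemma \ref{lem:ST} with three distributions.

The first is the cooperative input of Appendix \ref{app:weak}, with $U_1,U_2$ constant. By \eqref{eq:coop}, the three bounds of the lemma are at least $\tau$, $\tau\delta$ and $\tau+\tau\delta$ for each $i$.

In the second, $U$ and $U_2$ are constant, $U_1\sim\CN(0,I)$, and
\[
X_1=U_1+P^{-\alpha/2}N_1,\qquad X_2=P^{-\alpha/2}N_2 .
\]
Lemma \ref{lem:gauss} gives
\begin{gather*}
h(Y_1)=T,\qquad h(Y_1|U_1)=1+\tau\delta,\qquad h(Y_1|U_1,X_1)=h(Y_1|X_1)=1,\\
h(Y_2)=h(Y_2|X_2)=T\alpha,\qquad h(Y_2|U_1)=\alpha+\tau\delta,\qquad h(Y_2|U_1,X_2)=\alpha+\delta .
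\end{gather*}
The three bounds are therefore $\tau$, $\tau-\delta$ and $\tau-\delta$ for $i=1$. For $i=2$ they are $\tau\alpha-\delta$, $(\tau-1)\delta$ and $\tau+(\tau-1)\delta$. The third distribution is the second with the users exchanged.

Give weight $\phi=(\tau-2)\delta/(2\tau)$ to the first distribution and weight $(1-\phi)/2$ to each of the others. In every case the first bound is at least the second. Twice the averaged second bound is
\[
2\phi\tau\delta+(1-\phi)(\tau+(\tau-2)\delta)\geq\tau+(\tau-2)\delta-\phi\tau=\tau+(\tau-2)\delta/2 .
\]
The averaged third bound is
\[
\phi(\tau+\tau\delta)+(1-\phi)(\tau+(\tau-2)\delta/2)\geq\tau+(\tau-2)\delta/2 .
\]
Hence the sum rate $\tau+(\tau-2)\delta/2$ is achievable.

\end{document}
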